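\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[A short proof of Yau's gradient estimate]{A Short Proof of Yau's Gradient Estimate on Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\rv}{{\rm vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
We give short proofs of the gradient estimate for harmonic functions and of the Bochner type formula that Zhang and Zhu obtained on Alexandrov spaces with a lower Ricci curvature bound. Both are derived from one penalized transport problem.
\end{abstract}

\maketitle

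\section{Introduction}

A lower bound on Ricci curvature limits how fast a positive harmonic function can vary. On smooth manifolds this is expressed by the following classical result.

\begin{thm}[Yau \cite{y75}, Cheng--Yau \cite{cy75}]
On a complete Riemannian $n$-manifold with $Ric\gs-K$, $K\gs0$, a positive harmonic function $u$ on $B_p(R)$ satisfies $|\nabla\log u|\ls C_n(\sqrt K+1/R)$ on $B_p(R/2)$.
\end{thm}

On an Alexandrov space the singular set may be dense, and even the Lipschitz continuity of harmonic functions is not evident. Petrunin \cite{petu96} approached this question by showing that, in nonnegative curvature, the Hamilton--Jacobi semigroup preserves superharmonicity. Zhang and Zhu defined lower Ricci bounds on Alexandrov spaces in \cite{zz10}, and in \cite{zz12} they developed Petrunin's argument into a Laplacian bound for this semigroup which includes the dimension. From it they deduced, in turn, Lipschitz regularity, a Bochner type formula and, by Nash--Moser iteration, Yau's estimate. Hua and Xia \cite{hx14} refined the iteration to obtain a constant depending only on $n$. The Laplacian bound is the long part of this route. It is proved at a minimum point, and requires Perelman's concave functions, mean value inequalities, harmonic measure, a perturbation argument and the second variation of arc-length.

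A second route starts from the curvature-dimension condition $CD(-K,n)$ of Sturm \cite{s06} and Lott--Villani \cite{lv09}, which these spaces satisfy \cite{petu11,zz10}. One identifies the heat flow with the gradient flow of the entropy \cite{gko13,ags14}, and derives the dimensional Bochner inequality from its contraction properties \cite{eks15}. One then proves Lipschitz regularity \cite{j14}, localizes the Bochner inequality, and concludes by iteration \cite{hkx13} or by a maximum principle \cite{zz16}. This route covers all $RCD^*(-K,n)$ spaces, and \cite{zz16} also reaches the sharp global constant.

We start from the curvature-dimension condition as well, but pass from it to the Laplacian bound directly, with first order calculus only. This gives both main results of \cite{zz12}. Throughout, $M$ is a complete $n$-dimensional Alexandrov space without boundary, $Ric\gs-K$ is meant as in \cite{zz10,zz12}, and $\La_u$ is the distributional Laplacian of $u$.

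\begin{thm}\label{bochner}
Suppose that $M$ has $Ric\gs-K$, $K\in\R$, and that $\Omega\subset M$ is a bounded domain. Consider a Lipschitz function $f:\Omega\times[0,\infty)\to\R$ such that
\begin{itemize}
\item[(a)] all the functions $f(\cdot,s)$ are differentiable outside one null set;
\item[(b)] $\partial_sf$ exists and is continuous on $\Omega\times[0,\infty)$.
\end{itemize}
If $u$ is Lipschitz on $\Omega$ and $\La_u=g\cdot\rv$ with $g=f(x,|\nabla u|^2)$, then $|\nabla u|^2$ and $g$ belong to $W^{1,2}_{loc}(\Omega)$, and
$$\La_{|\nabla u|^2}\gs2\Big(\frac{g^2}{n}+\ip{\nabla u}{\nabla g}-K|\nabla u|^2\Big)\cdot\rv.$$
\end{thm}

In \cite{zz12} it is assumed in addition that $\partial_sf\ls0$ and that $|\nabla u|$ is lower semi-continuous almost everywhere. We need neither assumption.

\begin{thm}\label{local}
Suppose that $M$ has $Ric\gs-K$, $K\gs0$. A positive harmonic function $u$ on a ball $B_p(R)$ is locally Lipschitz, and
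$$|\nabla\log u|\ls400\,n\Big(\sqrt K+\frac1R\Big)\qquad\text{on }B_p(R/2).$$
This holds at every point if the left side is read as the pointwise Lipschitz constant.
\end{thm}

Letting $R\to\infty$ gives the global estimate.

\begin{thm}\label{global}
Under the same curvature assumption, a positive harmonic function $u$ on all of $M$ satisfies $|\nabla\log u|\ls400\,n\sqrt K$.
\end{thm}

Here is the idea. Let $u_t(x)=\min_y\{u(y)+|xy|^2/2t\}$. To estimate $\La_{u_t}(\rho)$ for a test density $\rho$, we would like to move $\rho$ to the minimizing points $y$ and use the resulting measure as a test function in the equation for $u$. We know nothing about the regularity of that measure. So we replace $u$ by the solution $w$ of a penalized variational problem. Its Euler--Lagrange equation says that the transported density is $(w-u^\ep)_+/\ep$, where $u^\ep$ is a Lipschitz approximation of $u$. This density is Lipschitz and compactly supported, hence a legitimate test function. The curvature-dimension condition compares the two ends of the transport, and the Laplacian bound follows as $\ep\to0$ (Proposition \ref{key}). Theorem \ref{local} then takes one comparison with an explicit barrier. It uses no heat flow, Bochner formula, iteration or prior Lipschitz bound.

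Several ingredients are borrowed. Proposition \ref{key} is a version of \cite[Proposition 5.3]{zz12} that allows gradient terms, and the passage from it to Theorem \ref{bochner} follows the scheme of that paper. Dimension-free versions were proved by heat flow in \cite{ms21}; see also \cite{gms23}. Differentiating the curvature-dimension inequality at an endpoint is the method of Gigli's Laplacian comparison \cite{g15}, and Lemma \ref{ends} is an infinitesimal counterpart of the contraction estimates in \cite{eks15,k15}. The penalized problem is dual to a step of Jordan--Kinderlehrer--Otto type \cite{jko98}, and we compute its first variation as in Gangbo \cite{ga94}. The final comparison is in the spirit of the doubling of variables in \cite{il90}. Our contribution is the use of the penalization to prove the Laplacian bound, and the direct deduction of Yau's estimate from it.

Section 2 lists the facts we quote. Section 3 compares the two ends of an optimal transport. Section 4 contains the Laplacian bound and the proof of Theorem \ref{bochner}. Section 5 proves Theorem \ref{local}, independently of Theorem \ref{bochner}.

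\section{Preliminaries}

\subsection{Alexandrov spaces}
See \cite{bgp92,bbi01} for the basic theory. We write $|xy|$ for the distance, $\rv$ for the $n$-dimensional Hausdorff measure, and $\uparrow_x^y$ for the initial direction of a geodesic from $x$ to $y$. Geodesics are minimizing, and a geodesic is determined by its initial direction and its length.

A locally Lipschitz function $g$ is \emph{differentiable} at $x$ if the tangent cone $T_x$ is $\R^n$ and, for some $\nabla g(x)\in T_x$,
$$g(y)=g(x)+|xy|\ip{\nabla g(x)}{\uparrow_x^y}+o(|xy|).$$
It is equivalent to require this along each geodesic from $x$. At such a point $|\nabla g(x)|$ equals the pointwise Lipschitz constant $\limsup_{y\to x}|g(y)-g(x)|/|xy|$. By Rademacher's theorem \cite{c99,b08}, $g$ is differentiable almost everywhere.

\begin{lem}\label{first}
Let $t>0$. If $g$ is differentiable at $x$ and $z\mapsto g(z)+|zy|^2/2t$ has a local minimum at $x$, then $t\nabla g(x)=|xy|\uparrow_x^y$ for every geodesic from $x$ to $y$.
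\end{lem}

\begin{proof}
The first variation inequality gives $\ip{t\nabla g(x)-|xy|\uparrow_x^y}{\xi}\gs0$ for the direction $\xi$ of any geodesic from $x$. These directions are dense in the unit sphere of $T_x=\R^n$.
\end{proof}

\subsection{Sobolev spaces}
We use the Hilbert space $W^{1,2}$ of \cite{kms01,c99}, in which locally Lipschitz functions are dense. The product and chain rules hold, and $\nabla g=0$ almost everywhere on $\{g=0\}$. The domain of a Sobolev function is covered, up to a null set, by countably many measurable sets on each of which it agrees with a Lipschitz function \cite{hk00}.

Let $Lip_0(\Omega)$ be the space of Lipschitz functions with compact support in an open set $\Omega$. For $u\in W^{1,2}_{loc}(\Omega)$ put
$$\La_u(\phi)=-\int\ip{\nabla u}{\nabla\phi}\,d\rv,\qquad\phi\in Lip_0(\Omega).$$
For $h\in L^1_{loc}$, the inequality $\La_u\ls h\cdot\rv$ means that $\La_u(\phi)\ls\int h\phi\,d\rv$ whenever $\phi\gs0$. In that case $\La_u$ is locally a signed Radon measure with nonpositive singular part. The function $u$ is \emph{harmonic} if $\La_u=0$. Harmonic functions are continuous \cite{kms01}, and this is the only regularity result we quote.

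A continuous $u\in W^{1,2}_{loc}(\Omega)$ can be approximated on an open set $U\Subset\Omega$ by Lipschitz functions, uniformly and in $W^{1,2}(U)$ at once. Indeed, take a Lipschitz $h$ with $|h-u|<\ep$ on $\overline U$, take Lipschitz functions $g_k\to u$ in $W^{1,2}(U)$, and truncate $g_k$ between $h-\ep$ and $h+\ep$. The truncation replaces $\nabla g_k$ by $\nabla h$ on a set whose measure tends to zero, so the convergence in $W^{1,2}(U)$ is preserved.

\subsection{Ricci curvature}
If $Ric\gs-K$, then $(M,|\cdot\cdot|,\rv)$ satisfies $CD(-K,n)$; see \cite{petu11} and \cite[Appendix]{zz10}. This fact is also part of the background of \cite{zz12}. We use the Ricci bound only through two standard consequences of it.

\smallskip
\noindent\emph{The Jacobian inequality.} Let $\rho_0,\rho_1$ be compactly supported probability densities. An \emph{optimal plan} is a probability measure $\Pi$ on constant speed geodesics $\gamma:[0,1]\to M$ such that the law of $(\gamma_0,\gamma_1)$ is an optimal coupling of $\rho_0\cdot\rv$ and $\rho_1\cdot\rv$ for the cost $|xy|^2$. Since $M$ is non-branching, $CD(-K,n)$ takes the following pointwise form. The optimal plan is unique, the law of $\gamma_s$ has a density $\rho_s$ for each $s\in(0,1)$, and for $\Pi$-almost every $\gamma$,
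\begin{equation}\label{cd}
\rho_s(\gamma_s)^{-1/n}\gs\beta_{1-s}\,\rho_0(\gamma_0)^{-1/n}+\beta_s\,\rho_1(\gamma_1)^{-1/n},
\end{equation}
where
$$\beta_s=\frac{\sinh s\theta}{\sinh\theta},\qquad\theta=|\gamma_0\gamma_1|\sqrt{K/n}.$$
See \cite[Proposition 4.2]{s06}, \cite[Proposition 9.1]{cm21} and, for infinite volume, \cite[Proposition 2.7]{li}. (The usual coefficients $\tau$ are at least as large as the $\beta$'s.) If $\theta=0$ we set $\beta_s=s$. If $K<0$, then $\theta$ is imaginary, and $|\theta|\ls\pi\sqrt{(n-1)/n}$ by the Bonnet--Myers theorem \cite[Corollary 2.6]{s06}.

\smallskip
\noindent\emph{Laplacian comparison.} If $K\gs0$ and $r(x)=|px|$, then
\begin{equation}\label{lap}
\La_{r^2}\ls2n(1+\sqrt K\,r)\cdot\rv\qquad\text{on }M.
\end{equation}
On $M\setminus\{p\}$ this follows from $\La_r\ls(n-1)k\coth(kr)\cdot\rv$, where $(n-1)k^2=K$ \cite{ks11,g15}. It extends across $p$, because cutting off a test function at scale $\delta$ around $p$ produces an error $O(\rv(B_p(2\delta)))$.

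\section{The two ends of an optimal transport}

For a geodesic $\gamma:[0,1]\to M$, let $V_0\in T_{\gamma_0}$ be its initial velocity, and let $V_1\in T_{\gamma_1}$ be the initial velocity of the reversed geodesic.

\begin{lem}\label{ends}
Assume $Ric\gs-K$. Let $\Pi$ be the optimal plan between probability densities $\rho_0,\rho_1\in Lip_0(M)$, and put
$$I_i=\int\frac{\ip{\nabla\rho_i(\gamma_i)}{V_i}}{\rho_i(\gamma_i)}\,d\Pi,\qquad i=0,1.$$
Then, for every $b>0$,
$$I_0+b^2I_1\ls n(b-1)^2+\frac K3(1+b+b^2)\int|\gamma_0\gamma_1|^2\,d\Pi.$$
\end{lem}

\begin{proof}
Let $S=\{\rho_0>0\}$. Since $\int\rho_0(\gamma_0)^{-1}d\Pi=\rv(S)<\infty$, the integral $I_0$ converges absolutely, and likewise $I_1$. Let $\ell$ bound the lengths of the geodesics in the plan, and let $L$ be $\ell$ times the Lipschitz constant of $\rho_0$. For $0<s\ls1/2$ define
$$g_s(z)=\begin{cases}\rho_0(z)+Ls,&z\in S,\\ \max\{\rho_0(y):|yz|\ls s\ell\},&z\notin S.\end{cases}$$
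Then $g_s(\gamma_s)\gs\rho_0(\gamma_0)$. Outside $S$, the functions $g_s/s$ are bounded by $L$ and vanish off a fixed compact set. They tend to zero almost everywhere there, because $\nabla\rho_0=0$ almost everywhere outside $S$. Hence
\begin{equation}\label{mass}
\int g_s\,d\rv=1+Ls\,\rv(S)+o(s).
\end{equation}

Put $j=(\rho_0(\gamma_0)/\rho_1(\gamma_1))^{1/n}$. By \eqref{cd} and $\log a\ls a-1$,
$$\frac1s\log\frac{g_s(\gamma_s)}{\rho_0(\gamma_0)}+\frac ns\log(\beta_{1-s}+j\beta_s)\ls\frac1s\Big(\frac{g_s(\gamma_s)}{\rho_s(\gamma_s)}-1\Big).$$
By \eqref{mass}, the $\Pi$-integral of the right side is at most $L\,\rv(S)+o(1)$. The left side is at least $\frac ns\log\beta_{1-s}$, so it is uniformly bounded below. Since $S$ is open, it converges $\Pi$-almost everywhere, as $s\to0$, to
$$\frac{\ip{\nabla\rho_0(\gamma_0)}{V_0}+L}{\rho_0(\gamma_0)}+n\Big(\frac{j\,\theta}{\sinh\theta}-\theta\coth\theta\Big).$$
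We apply Fatou's lemma and cancel $L\,\rv(S)$. This gives the first inequality below, and reversing the plan gives the second:
$$I_0\ls n\int\Big(\theta\coth\theta-\frac{j\,\theta}{\sinh\theta}\Big)d\Pi,\qquad
I_1\ls n\int\Big(\theta\coth\theta-\frac{j^{-1}\theta}{\sinh\theta}\Big)d\Pi.$$
As $j+b^2/j\gs2b$ and $\theta/\sinh\theta>0$, we obtain
$$I_0+b^2I_1\ls n\int\Big((1+b^2)\,\theta\coth\theta-\frac{2b\,\theta}{\sinh\theta}\Big)d\Pi.$$
The lemma follows from $\theta\coth\theta\ls1+\theta^2/3$ and $\theta/\sinh\theta\gs1-\theta^2/6$, which hold whenever $\theta^2>-\pi^2$.
\end{proof}

\section{The Hamilton--Jacobi semigroup and the Bochner formula}

\subsection{The Hamilton--Jacobi semigroup}
Fix a nonempty bounded open set $U\subset M$. For $w\in C(\overline U)$ and $t>0$ put
$$Q_tw(x)=\min_{y\in\overline U}\Big\{w(y)+\frac{|xy|^2}{2t}\Big\}.$$
This function is $\Lambda$-Lipschitz on $\overline U$, with $\Lambda={\rm diam}(U)/t$. If it is differentiable at $x\in U$ and $y$ is a minimizer, then Lemma \ref{first}, applied to $-Q_tw$, gives
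\begin{equation}\label{v0}
|xy|\uparrow_x^y=-t\nabla Q_tw(x).
\end{equation}
So for almost every $x$ the minimizer and the geodesic to it are unique. By compactness they depend continuously on such $x$. If $y\in U$ and $w$ is Lipschitz and differentiable at $y$, the same lemma gives
\begin{equation}\label{v1}
|xy|\uparrow_y^x=t\nabla w(y).
\end{equation}

\begin{prop}\label{key}
Assume $Ric\gs-K$. Let $u$ be continuous and of class $W^{1,2}$ on a neighborhood of $\overline U$, with
$$\La_u\ls f(x,|\nabla u|^2)\cdot\rv\qquad\text{on }U,$$
where $f$ is continuous on $\overline U\times[0,\infty)$ and $|f(x,s)|\ls C(1+s)$. Fix $t>0$, write $u_t=Q_tu$, and let $F_t(x)$ be a minimizer for $u_t(x)$. Let $D\subset U$ be an open set such that, for each $x\in D$, all minimizers lie in $U$. Then
\begin{equation}\label{hj}
\La_{u_t}\ls\Big[b^2f\big(F_t,|\nabla u_t|^2\big)+\frac{n(b-1)^2}{t}+\frac{Kt}{3}(1+b+b^2)|\nabla u_t|^2\Big]\cdot\rv
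\end{equation}
on $D$, for every bounded measurable function $b:D\to(0,\infty)$.
\end{prop}

\begin{proof}
It suffices to treat constant $b$. Indeed, $\La_{u_t}$ then has nonpositive singular part, and outside one null set its density is at most the bracket for all rational $b>0$, hence for all $b>0$.

Fix $b>0$ and a probability density $\rho\in Lip_0(D)$. Put $\mu=\rho\cdot\rv$ and $X={\rm supp}\,\rho$. We prove \eqref{hj} tested against $\rho$. Below, $\ep$ tends to $0$ along a sequence, and constants do not depend on $\ep$.

\smallskip
\noindent\emph{Step 1. A penalized problem.}
Choose a Lipschitz function $u^\ep$ on $\overline U$ with $|u^\ep-u|\ls\ep$ and $\|\nabla(u^\ep-u)\|_{L^2(U)}\ls\ep^2$. We maximize
$$J(w)=\int Q_tw\,d\mu-\frac1{2\ep}\int_U(w-u^\ep)_+^2\,d\rv,\qquad w\in C(\overline U).$$
The function $\widehat w(y)=\max_{x\in X}\{Q_tw(x)-|xy|^2/2t\}$ is $\Lambda$-Lipschitz. It satisfies $\widehat w\ls w$, and $Q_t\widehat w=Q_tw$ on $X$, so $J(\widehat w)\gs J(w)$. On $\Lambda$-Lipschitz functions, $J$ is continuous in the uniform norm and tends to $-\infty$ as $\|w\|_\infty\to\infty$. By the Arzel\`a--Ascoli theorem, $J$ has a $\Lambda$-Lipschitz maximizer $w=w_\ep$.

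Let $Tx=T_\ep x$ be the minimizer for $Q_tw(x)$, and let $\zeta\in C(\overline U)$. If $y_s$ is a minimizer for $Q_t(w+s\zeta)(x)$, the quotient
$$\frac{Q_t(w+s\zeta)(x)-Q_tw(x)}{s}$$
lies between $\zeta(y_s)$ and $\zeta(Tx)$. Wherever $Tx$ is unique, $y_s\to Tx$ as $s\to0$. Thus $\frac{d}{ds}J(w+s\zeta)|_{s=0}=0$ says that
\begin{equation}\label{el}
T_\#\mu=\sigma\cdot\rv,\qquad\text{where }\sigma=\frac{(w-u^\ep)_+}{\ep}\text{ on }U\text{ and }\sigma=0\text{ elsewhere}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Convergence of the minimizers.}
Put $\delta_\ep=\max_{\overline U}(w-u^\ep)>0$. The functions $(w_\ep-u)_+$ are equicontinuous on $\overline U$, and by \eqref{el} their integrals over $U$ are $O(\ep)$. Every ball centered in $\overline U$ meets $U$ in positive measure, so they tend to zero uniformly. Hence $\delta_\ep\to0$.

For $\mu$-almost every $x$ we have $\sigma(Tx)>0$, so $w(Tx)>u(Tx)-\ep$. Therefore
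\begin{equation}\label{squeeze}
u_t(x)\ls u(Tx)+\frac{|x\,Tx|^2}{2t}\ls Q_tw(x)+\ep\ls u_t(x)+\delta_\ep+2\ep.
\end{equation}
This has three consequences.
\begin{itemize}
\item[(i)] $Q_tw\to u_t$ uniformly on $X$. These functions are $\Lambda$-Lipschitz, so they also converge weakly in $W^{1,2}(\{\rho>0\})$, and $\La_{Q_tw}(\rho)\to\La_{u_t}(\rho)$.
\item[(ii)] For $\mu$-almost every $x$, every limit point of $T_\ep x$ is a minimizer for $u_t(x)$. Hence $Tx\to F_t(x)$ and, by \eqref{v0}, $|x\,Tx|/t\to|\nabla u_t(x)|$ boundedly.
\item[(iii)] $\sigma\in Lip_0(U)$ for small $\ep$. Indeed, $u(y)+|xy|^2/2t-u_t(x)$ is positive on the compact set $X\times\partial U$, so \eqref{squeeze} keeps $Tx$ a fixed distance away from $\partial U$.
\end{itemize}

\smallskip
\noindent\emph{Step 3. Testing the equation with $\sigma$.}
We have $Q_tw(x)-w(y)\ls|xy|^2/2t$, with equality for $y=Tx$. So the geodesics from $x$ to $Tx$, with $x$ distributed according to $\mu$, form the optimal plan from $\rho$ to $\sigma$. By \eqref{el}, $w$ is differentiable at $Tx$ for $\mu$-almost every $x$. By \eqref{v0} and \eqref{v1}, the integrals in Lemma \ref{ends} are
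$$I_0=t\,\La_{Q_tw}(\rho),\qquad I_1=t\int\ip{\nabla\sigma}{\nabla w}\,d\rv.$$

On $\{\sigma>0\}$ we have $\nabla w-\nabla u=\ep\nabla\sigma+\nabla(u^\ep-u)$. Since $\ep\|\nabla\sigma\|_{L^2}\ls C$, this gives
$$\int\ip{\nabla\sigma}{\nabla w}\,d\rv=-\La_u(\sigma)+\ep\int|\nabla\sigma|^2d\rv+O(\ep).$$
Since $\ep\sigma\ls\delta_\ep$, it also gives
$$E_\ep:=\int|\nabla w-\nabla u|^2\sigma\,d\rv\ls2\delta_\ep\Big(\ep\int|\nabla\sigma|^2d\rv+\ep^3\Big).$$
We insert these in Lemma \ref{ends}, and bound $\La_u(\sigma)$ by the hypothesis and \eqref{el}. The result is
\begin{equation}\label{main}
\begin{split}
\La_{Q_tw}(\rho)+\frac{b^2E_\ep}{2\delta_\ep}\ls{}&b^2\int f\big(Tx,|\nabla u|^2(Tx)\big)d\mu+\frac{n(b-1)^2}{t}\\
&+\frac{K}{3t}(1+b+b^2)\int|x\,Tx|^2d\mu+O(\ep).
\end{split}
\end{equation}
The first term on the left is bounded. The right side is at most $C(1+E_\ep)$, because $|\nabla w|\ls\Lambda$. As $\delta_\ep\to0$, it follows that $E_\ep\to0$.

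Now $E_\ep=\int|\nabla w-\nabla u|^2(Tx)\,d\mu$, and $|\nabla w|(Tx)=|x\,Tx|/t$ by \eqref{v1}. Together with (ii), this shows that $|\nabla u|\circ T\to|\nabla u_t|$ in $L^2(\mu)$. By the continuity and growth of $f$,
$$f\big(T,|\nabla u|^2\circ T\big)\to f\big(F_t,|\nabla u_t|^2\big)\qquad\text{in }L^1(\mu).$$
Discard the term containing $E_\ep$ in \eqref{main} and let $\ep\to0$, using (i) and (ii). This is \eqref{hj} tested against $\rho$.
\end{proof}

\subsection{The Bochner type formula}

\begin{proof}[Proof of Theorem \ref{bochner}]
Fix open sets $D\Subset U\Subset\Omega$, and let $L$ be the Lipschitz constant of $u$. For $x\in D$, a minimizer $y$ for $u_t(x)$ satisfies $|xy|\ls2Lt$. So Proposition \ref{key} applies on $D$ for small $t$, and $|\nabla u_t|\ls2L$. Put
$$q=|\nabla u|^2,\qquad g_t=f\big(F_t,|\nabla u_t|^2\big),\qquad h_t=\frac{u-u_t}{t}.$$
From the formula
$$h_t(x)=\max_{|xy|\ls2Lt}\Big\{\frac{u(x)-u(y)}{t}-\frac{|xy|^2}{2t^2}\Big\}$$
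we see that $0\ls h_t\ls L^2/2$, and that $h_t\to q/2$ as $t\to0$ wherever $u$ is differentiable. (For the lower bound in the limit, take $y$ at distance $t|\nabla u(x)|$ on a geodesic with direction close to that of $-\nabla u(x)$.) The functions $g$ and $g_t$ are uniformly bounded. Choosing $b=1-tg/n$ in \eqref{hj} gives
\begin{equation}\label{ht}
\La_{h_t}\gs\Big[\frac{g-g_t}{t}+\frac{2gg_t-g^2}{n}-K|\nabla u_t|^2-Ct\Big]\cdot\rv\qquad\text{on }D.
\end{equation}
By (b),
\begin{equation}\label{split}
\frac{g-g_t}{t}=\frac{f(x,q(x))-f(F_t(x),q(x))}{t}+m_t\ip{\nabla u+\nabla u_t}{\nabla h_t},
\end{equation}
where $m_t=\int_0^1\partial_sf\big(F_t,\tau q+(1-\tau)|\nabla u_t|^2\big)d\tau$.

Since $f$ is Lipschitz, \eqref{ht} and \eqref{split} imply $\La_{h_t}\gs-C(1+|\nabla h_t|)\cdot\rv$. Test this with $\phi^2h_t$, where $\phi\in Lip_0(D)$. As $h_t$ is bounded, Young's inequality gives
$$\int\phi^2|\nabla h_t|^2d\rv\ls C\int(\phi^2+|\nabla\phi|^2)\,d\rv.$$
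Hence $q\in W^{1,2}_{loc}(D)$, and $h_t\to q/2$ weakly in $W^{1,2}_{loc}(D)$. Moreover $\nabla u_t=\nabla u-t\nabla h_t\to\nabla u$ in $L^2_{loc}(D)$. We pass to a sequence $t\to0$ along which this convergence holds almost everywhere.

Then $g_t\to g$ and $m_t\to\partial_sf(x,q)$ boundedly almost everywhere. By (a) and \eqref{v0}, the first term on the right of \eqref{split} converges boundedly almost everywhere to $\ip{\nabla_xf(x,q)}{\nabla u}$. The second term converges weakly in $L^2_{loc}$ to $\partial_sf(x,q)\ip{\nabla u}{\nabla q}$.

Finally, $g=f(x,q)\in W^{1,2}_{loc}(D)$ because $f$ is Lipschitz, and
$$\nabla g=\nabla_xf(x,q)+\partial_sf(x,q)\nabla q\qquad\text{almost everywhere.}$$
For Lipschitz $q\gs0$ this identity is immediate from (a) and (b). In general it follows by locality on the sets where $q$ agrees with a Lipschitz function. So the two limits add up to $\ip{\nabla u}{\nabla g}$, and \eqref{ht} becomes
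$$\frac12\La_q\gs\Big[\ip{\nabla u}{\nabla g}+\frac{g^2}{n}-Kq\Big]\cdot\rv\qquad\text{on }D.$$
Since $D\Subset\Omega$ was arbitrary, the theorem follows.
\end{proof}

\section{The gradient estimate for harmonic functions}

\begin{proof}[Proof of Theorem \ref{local}]
By using radii that increase to $R$, we may assume that $u$ is positive and harmonic near the closure of $U=B_p(R)$. Then $v=\log u$ is continuous there and satisfies $\La_v=-|\nabla v|^2\cdot\rv$. Write $v_t=Q_tv$.

With $r=|px|$, define on $U$
$$\omega=\frac{R}{R^2-r^2},\qquad\eta=A(K+\omega^2),\qquad A=(160n)^2.$$
We have $|\nabla\omega^2|\ls4\omega^3$. By \eqref{lap} and $\omega\gs1/R$,
$$\La_{\omega^2}\ls\Big[24\omega^4+4n\omega^3\Big(\frac1R+\sqrt K\Big)\Big]\cdot\rv\ls(24+8n)(K+\omega^2)^2\cdot\rv.$$
Consequently
\begin{equation}\label{barrier}
|\nabla\eta|\ls\kappa\eta^{3/2},\qquad\La_\eta\ls\kappa\eta^2\cdot\rv,\qquad\text{where }\kappa=\frac1{40n}.
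\end{equation}

For $x\in U$, a minimizer $y$ for $v_t(x)$ satisfies $|xy|^2\ls2t\,{\rm osc}_{\overline U}\,v$. By uniform continuity, $v_t\to v$ uniformly on $U$ as $t\to0$, and there is $t_0>0$ such that $v(x)-v(y)\ls1$ for all such pairs when $t\ls t_0$.

\smallskip
\noindent\textbf{Claim.} \emph{$G(x,t):=v(x)-v_t(x)-t\eta(x)\ls0$ on $U\times(0,t_0]$.}

\smallskip
Suppose that $m=\sup G>0$. Since $v_t\to v$ uniformly and $\eta\to\infty$ at $\partial U$, the supremum is attained at some time $t\in(0,t_0]$, which we now fix. Choose $c\in(0,m)$ with $m-c\ls\frac t4\inf_U\eta$, and let
$$D=\{x\in U:G(x,t)>c\},\qquad P=|\nabla v_t|^2.$$

If $x\in D$ and $y$ is a minimizer for $v_t(x)$, then
\begin{equation}\label{inside}
t\eta(x)+\frac{|xy|^2}{2t}<v(x)-v(y)\ls1.
\end{equation}
Thus $D\Subset U$ and $|xy|\ls(2\eta(x))^{-1/2}<R-|px|$, where we used $\omega\gs1/(2(R-r))$. So $y\in U$, and Proposition \ref{key} applies to $v$ on $D$ with $f(x,s)=-s$.

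Using the same $y$ as a competitor at time $t/2$, we get $v_{t/2}\ls v_t+tP/2$ almost everywhere, by \eqref{v0}. Hence
$$m\gs G(x,t/2)\gs G(x,t)+\frac t2(\eta-P).$$
By the choice of $c$, this implies
\begin{equation}\label{big}
\eta\ls2P\qquad\text{almost everywhere on }D.
\end{equation}

In \eqref{hj} take $b=1+t\lambda$ with $\lambda=\eta/4n$. By \eqref{inside} we have $1\ls b\ls2$. Also $\lambda\gs2K$, so $b(1-Kt)=1+t(\lambda-Kb)\gs1$. Finally $1+b+b^2\ls3b^2$, and $n\lambda\ls P/2$ by \eqref{big}. Therefore, on $D$,
\begin{align*}
\La_{v_t}&\ls\big[-b^2(1-Kt)P+nt\lambda^2\big]\cdot\rv\\
&\ls\Big[-bP+\frac{t\lambda P}{2}\Big]\cdot\rv=\Big[-P-\frac{t\eta P}{8n}\Big]\cdot\rv.
\end{align*}
Put $z=v_t+t\eta+c$. Using \eqref{barrier}, and then $t\eta\ls1$ and \eqref{big}, we find
\begin{align*}
\La_z+|\nabla z|^2\cdot\rv&\ls t\Big[-\frac{\eta P}{8n}+\kappa\eta^2+2\kappa\eta^{3/2}P^{1/2}+t\kappa^2\eta^3\Big]\cdot\rv\\
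&\ls t\kappa\eta P\,\big[-5+2+2\sqrt2+2\kappa\big]\cdot\rv.
\end{align*}
The last bracket is negative. So $\La_{e^z}\ls-\alpha\cdot\rv$ on $D$ for some constant $\alpha>0$, and hence $\La_{u-e^z}\gs\alpha\cdot\rv$ there.

On the other hand, $v-z=G(\cdot,t)-c$, so $u-e^z$ is positive in $D$ and zero on $\partial D$. For small $\delta>0$, the Sobolev function $\phi=(u-e^z-\delta)_+$ is nonzero and has compact support in $D$. By approximation it is an admissible test function, and
$$0<\alpha\int_D\phi\,d\rv\ls\La_{u-e^z}(\phi)=-\int_D|\nabla\phi|^2d\rv.$$
This contradiction proves the Claim.

\smallskip
By the Claim,
$$v(x)-v(y)\ls\frac{|xy|^2}{2t}+t\eta(x)\qquad\text{for all }x,y\in U,\ 0<t\ls t_0.$$
If $0<|xy|\ls t_0\sqrt{2\inf_U\eta}$, we may take $t=|xy|/\sqrt{2\eta(x)}$, which gives
$$v(x)-v(y)\ls\sqrt{2\eta(x)}\,|xy|.$$
Exchanging $x$ and $y$, we conclude that $v$ is locally Lipschitz, and that its pointwise Lipschitz constant at each $x\in U$ is at most
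$$\sqrt{2\eta(x)}\ls160\sqrt2\,n\Big(\sqrt K+\frac{R}{R^2-|px|^2}\Big).$$
For $|px|\ls R/2$ this is less than $400\,n(\sqrt K+1/R)$. Theorem \ref{local} is proved, and with it Theorem \ref{global}.
\end{proof}

\end{document}
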